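\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{stmt}[theorem]{}
\def\bp{\begin{stmt}}
\def\ep{\end{stmt}}
\def\btl{$\blacktriangleleft$}
\def\btr{$\blacktriangleright$}
\def\mn{\medskip\noindent}
\def\n{\noindent}
\def\p{\partial}
\def\e{\varepsilon}
\def\wt{\widetilde}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbH{{\mathbb H}}
\def\Gr{\mathrm{Gr}}
\def\rG{\mathrm{G}}
\def\Int{\mathrm{Int}\,}
\def\su{\mathrm{supp}\,}

\title{WRINKLED EMBEDDINGS\\ WITHOUT TRIANGULATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\n
Eliashberg and Mishachev proved that every rotation of the tangent planes
of a compact submanifold can be followed, with any prescribed accuracy, by
a homotopy of {\it wrinkled embeddings}. We give a short self-contained
proof of their theorem, including its relative and fibered forms. It needs
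no holonomic approximation theorem, no triangulations and no surgery of
singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Wrinkled embeddings}

A plane curve can advance in one direction while all its tangent lines stay
close to another, provided that it may run back and forth through cusps.
{\it Wrinkled embeddings} $V^n\to W^m$, $n<m$, introduced by Y.~Eliashberg
and N.~Mishachev in \cite{EM09}, are the higher-dimensional form of such
zigzags. Their cusps lie on finitely many $(n-1)$-spheres, the
{\it wrinkles}, and their tangent planes extend continuously across these
spheres. We recall the definition in Section \ref{sec:def}.

\subsection{Main result and the idea of the proof}

We give a new proof of the main theorem of \cite{EM09}: {\it any rotation
of the tangent planes of a compact submanifold $V\subset W$ is uniformly
approximated by the tangent planes of a homotopy of wrinkled embeddings.}
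Theorem \ref{thm:main} below comprises Theorems 2.5.1 and 2.9.1 of
\cite{EM09}, together with their relative parts.

\mn
In local coordinates a plane is given by its slope matrix. It is enough to
know how to increase one entry of this matrix, say $\p y_1/\p x_1$, by a
function $a\geqslant0$. If $a$ is supported in a box which contains no
wrinkles, an explicit zigzag does this. The difficulty is that, from the
second step on, the support of $a$ is crossed by the wrinkles of the
previous steps. We remove it by two observations.

\begin{itemize}
\item The form $dx_1$ is close to the differential of a small function $H$
outside a family of small {\it disjoint} boxes, which we call {\it bricks}.
Hence the shear $y_1\mapsto y_1+aH$ solves the problem everywhere except
over the bricks.
\item Each brick contains a point which is not close to the old wrinkles.
A dilation centered at this point drives the wrinkles out of the brick, see
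Fig.\,\ref{fig:bricks}. If we perform the dilation by sliding the
submanifold along its own tangent planes, the slopes hardly change.
\end{itemize}

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(104,44)(-4,0)
\multiput(7,0)(16,0){5}{\rule{2mm}{24mm}}
\multiput(15,18)(16,0){5}{\rule{2mm}{24mm}}
\multiput(8,21)(16,0){5}{\oval(8,14)[t]}
\multiput(16,21)(16,0){5}{\oval(8,14)[b]}
\put(84,3){\vector(1,0){10}}
\put(95,2){$x_1$}
\end{picture}
\caption{\small Two rows of bricks, and an old wrinkle pushed off them}
\label{fig:bricks}
\end{figure}

\n
Thus one step consists of a flow, a shear and a zigzag. Parameters,
including the time of the rotation, enter as additional coordinates in
which the bricks are very short. They need no separate argument.

\subsection{Applications}

In \cite{EM09} the theorem is used to prove $h$-principles for directed
wrinkled embeddings and for embeddings with simple tangencies to a
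foliation. It is also an ingredient of E.~Murphy's classification of loose
Legendrian embeddings \cite{Mu12}. We add no new applications.

\subsection{History of the problem}

{\bf A. Earlier proofs.}
The proof in \cite{EM09} divides the rotation into small ones. For each of
them it takes a triangulation adapted to the existing wrinkles, applies the
Holonomic Approximation Theorem \cite{EM02} near the skeleton, and wrinkles
the resulting quasi-graphical hypersurfaces over the top simplices. The
fibered case uses, in addition, W.~Thurston's triangulations in general
position \cite{Th74}. As explained in \cite{EM09}, a statement equivalent
to the non-parametric version had been obtained by D.~Spring \cite{Sp05} by
convex integration. D.~\'Alvarez-Gavela \cite{AG18b} proved the Lagrangian
and Legendrian analogs, and \'A.~del~Pino and L.~Toussaint \cite{PT21}
treated jets of higher order. Both papers rely on holonomic approximation.
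The subject is also treated in the book \cite{CEM24}, whose text we have not
been able to compare with ours.

\mn
{\bf B. Sources of the method.}
The reduction to a sequence of rank one corrections goes back to J.~Nash
\cite{Na54} and underlies M.~Gromov's convex integration \cite{Gr86}. It was
used for wrinkling in \cite{AG18b}. The idea of making such a correction
near a thin set {\it while keeping the remainder of rank one} is that of
\'Alvarez-Gavela's lemma on $\perp$-holonomic sections \cite{AG18a}.
P.~Massot and M.~Theilli\`ere \cite{MT21} showed that holonomic
approximation of first order follows from convex integration. The zigzag,
and the device of assigning different levels to overlapping patches, come
from the main lemma of \cite{EM09}. Our formula for the zigzag is a
one-dimensional convex integration with a special loop. What we believe to
be new is the use of bricks and dilations in \ref{lm:concentration}, which
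takes the place of both holonomic approximation and triangulations.

\subsection{Remark}

The works cited above are not used in the proof. We need only partitions of
unity, the inverse function theorem, and basic facts about flows
(Gronwall's inequality and Cartan's formula).

\section{Integrable approximations of tangential rotations}

\subsection{Tangential rotations}

We work in the fibered setting from the start. The non-parametric case is
that of a one-point base. Let $B$ be a $k$-dimensional manifold, possibly
with boundary or corners, and let $1\leqslant n<m$. Let $W^{k+m}$ be a
manifold and $V^{k+n}\subset W$ a compact submanifold, both {\it fibered}
over $B$. This means that a map $W\to B$ is given which is locally the
projection of a product with fiber $\bbR^m$, and whose restriction to $V$ is
locally the projection of a product with fiber $\bbR^n$ or a half-space.
We denote by $\p V$ the union of the boundaries of the fibers of $V$, and by
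$i_V$ the inclusion. All maps $V\to W$ commute with the projections to $B$.
We set $I=[0,1]$ and $\nu=k+n-1$.

\mn
Let $\Gr_nW_B$ be the manifold of $n$-planes tangent to the fibers of $W$,
with any Riemannian metric. A {\it plane field} is a continuous map
$G:V\to\Gr_nW_B$ covering $i_V$. A {\it tangential rotation} is a homotopy
$G_t$, $t\in I$, of plane fields which starts at the field tangent to the
fibers of $V$.

\subsection{Wrinkled embeddings}\label{sec:def}

{\bf A. Definition.}
For $(\eta,z)\in\bbR^\nu\times\bbR$ put
\begin{equation}\label{eq:model}
Z(\eta,z)=\Big(\eta,\;z^3+3(|\eta|^2-1)z,\;
\int_0^z(\zeta^2+|\eta|^2-1)^2d\zeta,\;0,\dots,0\Big)\in\bbR^{k+m}.
\end{equation}
This map is fibered over the space of the first $k$ coordinates, and its
singular set is the unit sphere $S^\nu$. Following \cite{EM09}, we call a
smooth injective map $f:V\to W$ a (fibered) {\it wrinkled embedding} if its
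singular set $\Sigma(f)$ consists of finitely many disjoint $\nu$-spheres,
each bounding a disk in $V\setminus\p V$, and if fibered changes of
coordinates identify the germ of $f$ along each sphere with the germ of $Z$
along $S^\nu$. The spheres are the {\it wrinkles}; their disks may be
nested. Over $\p B$ there may also be {\it half-wrinkles}, for which one of
the base coordinates in the model is restricted to be non-negative (several
of them at a corner).

A {\it homotopy} of wrinkled embeddings is a family $f_t$ which defines a
wrinkled embedding $V\times I\to W\times I$ fibered over $B\times I$. The
fibers tangent to the sphere in (\ref{eq:model}) contain the {\it embryos},
through which wrinkles are born and die.

\mn
{\bf B. Gaussian map.}
The vector $\p Z/\p z$ is the product of the function $z^2+|\eta|^2-1$ and
the vector $(0,\,3,\,z^2+|\eta|^2-1,\,0,\dots,0)$. The latter vector and the
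vectors $\p Z/\p\eta_i$ are everywhere independent. Hence the
$(k+n)$-planes $df(T_vV)$ extend continuously over $\Sigma(f)$, and the
extended planes project onto the tangent spaces of $B$. We call them the
{\it tangent planes} of $f$. Intersecting them with the tangent spaces of the
fibers of $W$ gives the continuous {\it Gaussian map}
$\rG df:V\to\Gr_nW_B$.

\mn
{\bf C. Slopes.}
A {\it chart} is an open set $U\subset W$ with coordinates
$$(p,x,y)\in\bbH\times\bbR^n\times\bbR^{m-n},$$
where $p$ comes from coordinates on $B$, and $\bbH$ is a product of $k$
factors $\bbR$ or $[0,\infty)$. We write $\pi(p,x,y)=(p,x)$. An $n$-plane
tangent to a fiber is {\it graphical} if it has an equation $dy=\sigma\,dx$.
The matrix $\sigma$ is its {\it slope}. We denote by $e_1$ the first basis
vector of $\bbR^{m-n}$, and by $E=e_1\,dx_1$ the matrix whose only non-zero
entry is a $1$ in the upper left corner.

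A wrinkled embedding $f$ is {\it graphical in $U$} if $\rG df$ is graphical
on $f^{-1}(U)$. Its slope is then a continuous function $\sigma(f)$ on
$f^{-1}(U)$, and $d\pi$ is injective on its tangent planes. In particular,
$\pi\circ f$ is a local diffeomorphism away from $\Sigma(f)\cup\p V$. It
need not be injective.

\subsection{Main theorem}\label{sec:main}

\bp\label{thm:main}
{\bf (Approximation of a tangential rotation)}
Let $G_t$ be a tangential rotation of $V\subset W$, fixed on a closed,
possibly empty, set $C\subset V$. For every $\e>0$ there is a homotopy of
wrinkled embeddings $f_t:V\to W$, fixed on $C$, such that $f_0=i_V$ and
$\rG df_t$ is uniformly $\e$-close to $G_t$ for all $t\in I$.
\ep

\n
Call a plane field {\it approximable} if it is a uniform limit of Gaussian
maps of wrinkled embeddings which agree with $i_V$ on $C$. It is enough to
prove the following statement, for all bases $B$.

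\bp\label{thm:final}
{\bf (Approximation of the final plane field)}
Under the assumptions of \ref{thm:main} the field $G_1$ is approximable.
\ep

\n
Indeed, \ref{thm:main} is \ref{thm:final} for $V\times I\subset W\times I$
over $B\times I$, the rotation $\widehat G_s(v,t)=G_{st}(v)$, $s\in I$, and
the closed set $(C\times I)\cup(V\times0)$.

\mn
Let $f$ be a wrinkled embedding which is graphical in a chart $U$, and let
$b$ be a function on $f^{-1}(U)$. A wrinkled embedding $g$ is an
{\it $\e$-modification of $f$ with amplitude $b$} if it equals $f$ outside
$f^{-1}(U)$, maps $f^{-1}(U)$ into $U$, is graphical in $U$, and satisfies
$$|g-f|<\e,\qquad|\sigma(g)-\sigma(f)-bE|<\e\qquad\hbox{on }f^{-1}(U).$$
When modifications are performed in succession, their amplitudes add up, and
so do their errors. In Section \ref{sec:proof} we deduce \ref{thm:final}
from

\bp\label{lm:main}
{\bf (Main lemma)}
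Let $f$ be a wrinkled embedding which is graphical in $U$, and let
$a\geqslant0$ be a smooth function with compact support in $U$. Then for
every $\e>0$ there is an $\e$-modification of $f$ with amplitude $a\circ f$.
\ep

\n
A {\it box} is the intersection of $\bbH\times\bbR^n$ with a product of
$k+n$ compact intervals, where each of the $k$ intervals for $p$ either is
centered at $0$ or does not contain $0$. (This condition matters only over
$\p B$.) Interiors of boxes are taken in $\bbH\times\bbR^n$. If $g$ is
graphical in $U$, a {\it sheet} of $g$ is a compact subset of
$g^{-1}(U)\setminus(\Sigma(g)\cup\p V)$ which $\pi\circ g$ maps bijectively
onto a box. Its image under $g$ is the graph of a smooth function on that
box. The main lemma has two halves.

\bp\label{lm:concentration}
{\bf (Concentration on sheets)}
Under the assumptions of \ref{lm:main}, for every $\e>0$ there is an
$\e$-modification $g$ of $f$ with amplitude $a\circ f-b$, where
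$b\geqslant0$ is a smooth function supported in the interiors of finitely
many disjoint sheets of $g$.
\ep

\bp\label{lm:sheet}
{\bf (Wrinkling of a sheet)}
Let $g$ be a wrinkled embedding which is graphical in $U$, and let
$b\geqslant0$ be a smooth function supported in the interior of a sheet
$\Omega$ of $g$. For every $\e>0$ there is an $\e$-modification of $g$ with
amplitude $b$ which equals $g$ outside $\Omega$.
\ep

\n
To obtain \ref{lm:main}, apply \ref{lm:concentration} with error $\e/2$, and
then apply \ref{lm:sheet} to the sheets one at a time, with errors whose sum
is less than $\e/2$. The two halves are proved in Sections
\ref{sec:concentration} and \ref{sec:sheet}.

\subsection{Bricks}

We write $d_x$ for the differential in the variables $x$, and
$w=(p,x_2,\dots,x_n)\in\bbR^\nu$. ``Periodic'' means invariant under a
lattice of full rank. We construct the bricks for $\bbH=\bbR^k$; in general
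one intersects them with $\bbH\times\bbR^n$.

\bp\label{lm:bricks}
{\bf (Bricks)}
For every $\delta>0$ there are a periodic family of disjoint boxes in
$\bbR^k\times\bbR^n$, finite modulo the periods, and smooth periodic
functions $H$ and $c\geqslant0$, such that $c$ is supported in the interiors
of the boxes and
\begin{equation}\label{eq:H}
|d_xH-(1-c)\,dx_1|<\delta.
\end{equation}
\ep

\n
{\bf Proof.}
Take a smooth function $\rho\geqslant0$ supported in
$(-\frac23,\frac23)^\nu$ with $\sum_{j\in\bbZ^\nu}\rho(w-j)=1$. Choose
$2^\nu$ disjoint closed intervals $J_j\subset(0,1)$, indexed by the classes
of $j\in\bbZ^\nu$ modulo $2$. For each class choose a smooth $1$-periodic
function $\beta_j\geqslant0$ with mean value $1$, supported in
$\Int J_j+\bbZ$. The boxes
$$\big\{w\in j+[-\tfrac23,\tfrac23]^\nu,\;\;x_1\in i+J_j\big\},
\qquad j\in\bbZ^\nu,\;i\in\bbZ,$$
are pairwise disjoint. Put
$$c=\sum_j\rho(w-j)\,\beta_j(x_1),\qquad
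H=\int_0^{x_1}\big(1-c(w,s)\big)\,ds.$$
For each $w$ the mean value of $c$ in $x_1$ is $1$. So $H$ is periodic, and
its derivatives are bounded. Stretching the whole picture by a large factor
in the directions $x_2,\dots,x_n$ gives (\ref{eq:H}).
\qed

\mn
For $\lambda>0$ let $R_\lambda(p,x)=(\lambda^2p,\lambda x)$. The images of
the above boxes under $R_\lambda$ are called {\it $\lambda$-bricks}. The
functions
$$c_\lambda=c\circ R_\lambda^{-1},\qquad
H_\lambda=\lambda\,H\circ R_\lambda^{-1}$$
still satisfy (\ref{eq:H}), and $H_\lambda=O(\lambda)$.

\bp\label{lm:room}
{\bf (Every brick has a part free of wrinkles)}
Fix a family of boxes as in \ref{lm:bricks}. Let $f$ be graphical in $U$,
let $K\subset U$ be compact, and put
$$Y=\pi\big(K\cap f(\Sigma(f)\cup\p V)\big).$$
There is $\kappa\in(0,1)$ such that for all small $\lambda$ and every
$\lambda$-brick $Q=P\times D\subset\bbH\times\bbR^n$ one can find a point
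$x_Q\in D$ for which the contracted box
$$Q^*=P\times\big(x_Q+\kappa(D-x_Q)\big)$$
does not meet $Y$.
\ep

\n
{\bf Proof.}
In the model (\ref{eq:model}), the set $Z(S^\nu)$ is covered by the two
$C^1$-submanifolds parametrized by
$$\eta\mapsto\big(\eta,\;\mp2\tau^{3/2},\;\pm\tfrac8{15}\tau^{5/2},\;
0,\dots,0\big),\qquad\tau=\max(1-|\eta|^2,0).$$
Along $Z(S^\nu)$ their tangent spaces lie in the tangent planes of $Z$. This
is clear for $|\eta|<1$, where they are the images of the two hemispheres,
and it follows by continuity for $|\eta|=1$. Thus, near each of its points in
$K$, the set $f(\Sigma(f)\cup\p V)$ is covered by at most two
$\nu$-dimensional $C^1$-submanifolds which submerse to $B$ and on which
$\pi$ is an immersion. The projection of such a submanifold is locally a
hypersurface transversal to one of the directions $\p/\p x_i$. By
compactness, $Y$ is covered by the zero sets of finitely many functions
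$\ell_1,\dots,\ell_L$ on $\bbH\times\bbR^n$, each of the form
$$x_i-(\hbox{a Lipschitz function of the other coordinates}).$$

Fix $p_0\in P$. The set $\{x:|\ell_j(p_0,x)|<\gamma\lambda\}$ meets each
line in the corresponding direction $\p/\p x_i$ in an interval of length
$2\gamma\lambda$. The sides of $D$ are at least $\gamma_0\lambda$, with
$\gamma_0>0$ independent of $Q$ and $\lambda$. So this set occupies at most
the fraction $2\gamma/\gamma_0$ of the volume of $D$. If
$2L\gamma<\gamma_0$, there is therefore a point $x_Q\in D$ with
$|\ell_j(p_0,x_Q)|\geqslant\gamma\lambda$ for all $j$. The box $Q^*$ contains
$(p_0,x_Q)$ and has diameter $O(\kappa\lambda+\lambda^2)$. Hence no $\ell_j$
vanishes on it if $\kappa$ and $\lambda$ are small.
\qed

\subsection{Concentration on sheets}\label{sec:concentration}

{\bf Proof of \ref{lm:concentration}.}
Take a smooth function $\chi:U\to[0,1]$ which has compact support $K$ and
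equals $1$ near $\su a$. Apply \ref{lm:bricks} with $\delta\max a<\e/3$, and
let $\kappa$ be given by \ref{lm:room}. We will next choose a number $\mu$
and a matrix function $A$, and last of all $\lambda$. The constants in
$O(\lambda)$ may depend on all the previous choices.

\mn
a) {\sl Sliding.}
Choose a periodic family of cut-off functions with disjoint compact
supports, one for each box of \ref{lm:bricks} and equal to $1$ on it.
Transport them by $R_\lambda$ to functions $\chi_Q$. Consider on
$\bbH\times\bbR^n$ the vector field with zero $p$-component and with
$x$-component
$$\xi=\log(1/\kappa)\sum_Q\chi_Q(p,x)\,(x-x_Q).$$
Its time one map $\varphi$ takes each $Q^*$ onto $Q$. Moreover,
$\xi=O(\lambda)$, and $d_x\xi$ is bounded independently of $\lambda$.

Since $f$ is a topological embedding, $\sigma(f)$ may be viewed as a
continuous function on the compact set $K\cap f(V)$. Given $\mu>0$, average
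its values by a fine partition of unity. This gives a smooth matrix function
$A$ on $U$, bounded independently of $\mu$, such that
$$|A\circ f-\sigma(f)|<\mu\qquad\hbox{on }f^{-1}(K).$$
Let $\Phi^t$ be the flow of the vector field
$\widehat\xi=\chi\cdot(0,\xi,A\xi)$, and put $\Phi=\Phi^1$. The flow is
supported in $K$ and preserves the fibers of $W$, and $\Phi$ moves points by
$O(\lambda)$.

Let us estimate the change of slopes. All differentials in this paragraph
are taken along a fiber. In the derivative of $\widehat\xi$ the derivatives
of $\chi$ and $A$ are multiplied by $\xi$, so they contribute only
$O(\lambda)$. By Gronwall's inequality there is a constant $M$,
{\it independent of $\mu$}, such that $\|d\Phi^t\|\leqslant M$ for
$|t|\leqslant1$ once $\lambda$ is small enough. The vector-valued form
$\omega=dy-A\,dx$ vanishes on $\widehat\xi$, so Cartan's formula gives
$$\Phi^*\omega-\omega=
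\int_0^1(\Phi^t)^*\big(\widehat\xi\,\lrcorner\,d\omega\big)\,dt=O(\lambda).$$
If $f(v)\in K$ and $\zeta\in\rG df(v)$, then
$|\omega(\zeta)|\leqslant\mu|\zeta|$. Therefore $\zeta'=d\Phi(\zeta)$
satisfies
$$|\omega(\zeta')|\leqslant(\mu+O(\lambda))\,|\zeta|
\leqslant M(\mu+O(\lambda))\,|\zeta'|.$$
So if first $\mu$ and then $\lambda$ are small, the plane $d\Phi(\rG df(v))$
is graphical, and its slope is as close as we wish to
$A(\Phi(f(v)))=A(f(v))+O(\lambda)$. We fix $\mu$ and $A$ so that, for all
small $\lambda$,
\begin{equation}\label{eq:slide}
|\sigma(\Phi\circ f)-\sigma(f)|<\e/3.
\end{equation}

\mn
b) {\sl Shearing.}
For small $\lambda$ the map
$$\Psi(p,x,y)=\big(p,\;x,\;y+a(p,x,y)\,H_\lambda(p,x)\,e_1\big)$$
is a compactly supported diffeomorphism of $U$. It moves points by
$O(\lambda)$, and it changes bounded slopes by
$a\,e_1\,d_xH_\lambda+O(\lambda)$. Put
$$g=\Psi\circ\Phi\circ f,\qquad b=(a\,c_\lambda)\circ\Phi\circ f\geqslant0.$$
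Then $g$ is a wrinkled embedding with $\Sigma(g)=\Sigma(f)$. By (\ref{eq:H}),
$$|\sigma(g)-\sigma(\Phi\circ f)-(a\circ f-b)E|
\leqslant\delta\max a+O(\lambda).$$
Together with (\ref{eq:slide}) this shows that, for small $\lambda$, the map
$g$ is an $\e$-modification of $f$ with amplitude $a\circ f-b$.

\mn
c) {\sl The sheets.}
Fix a neighborhood $U'$ of $\su a$ whose closure lies in $\Int\{\chi=1\}$.
For small $\lambda$ we have $\pi\circ g=\varphi\circ\pi\circ f$ on
$f^{-1}(U')$. Let $v\in\su b$. Then $f(v)$ is within $O(\lambda)$ of $\su a$,
and $\pi(g(v))$ lies in the interior of a $\lambda$-brick $Q$. Hence
$\pi(f(v))\in Q^*$.

By \ref{lm:room}, no point of $f^{-1}(K)$ lying over $Q^*$ belongs to
$\Sigma(f)\cup\p V$. So $\pi\circ f$ is a local diffeomorphism at all such
points. Also, the inverse of $d\pi$ is uniformly bounded on the compact
family of tangent planes of $f$ at the points of $f^{-1}(K)$. Consequently,
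when we lift a segment of $Q^*$ starting from $v$, the $f$-image of the lift
has length $O(\lambda)$. It stays in $U'$, and the lift exists over the whole
segment. As $Q^*$ is convex, these lifts form a continuous section
$Q^*\to V$ of $\pi\circ f$. Its image is mapped by $\pi\circ g$ bijectively
onto $\varphi(Q^*)=Q$. It is thus a sheet of $g$ with $v$ in its interior.

The bricks are disjoint and lifts are unique, so two such sheets are either
disjoint or equal. The interiors of finitely many of them cover the compact
set $\su b$.
\qed

\subsection{Wrinkling of a sheet}\label{sec:sheet}

{\bf Proof of \ref{lm:sheet}.}
Identify $\Omega$ with its box, and write $s$ for the coordinate $x_1$ on
$\Omega$. Then $g(w,s)=(w,s,u(w,s))$ for a smooth function $u$. After an
affine change of each coordinate, which only rescales $b$ and $\e$, the box
is the cube $[-1,1]^{\nu+1}$. Over $\p B$ it may be the part of this cube
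where some of the $p_i$ are non-negative, and then all formulas below are
restricted to that part.

Choose $0<h<h'<1$ with $\su b\subset(-h,h)^{\nu+1}$, and let $\delta\in(0,1)$
be small. We need three smooth functions.
\begin{itemize}
\item A function $\alpha$ with $b\leqslant\alpha\leqslant b+\delta$ which is
positive exactly on the open cube $\Omega'=(-h',h')^{\nu+1}$.
\item An even $4$-periodic function $q(z)$ with mean value $0$, which equals
$z^2-1$ on $[-1,1]$, is non-negative on $[1,2]$ and vanishes near $2$. It is
chosen once and for all. Let $\gamma>0$ be the mean value of $q^2$.
\item A function $r(w)\geqslant0$, defined as follows. Take an odd increasing
diffeomorphism $\psi:(-h',h')\to\bbR$ such that
$\eta=(\psi(w_1),\dots,\psi(w_\nu))$ satisfies $|\eta|^2\leqslant\delta$ on
$[-h,h]^\nu$. Take a compactly supported function $\beta:\bbR\to[0,1]$ equal
to $1$ on $[0,1]$, and put
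$$r=\frac{\beta(|\eta|^2)}{\delta+|\eta|^2}\,.$$
Then $r$ has compact support in $(-h',h')^\nu$, and we extend it by zero.
On $[-h,h]^\nu$ we have $r\geqslant1/(2\delta)$.
\end{itemize}
Let $N$ be a large number with $Nh\in2+4\bbZ$. Put $q_N(s)=q(Ns)$ for
$|s|\leqslant h$ and $q_N(s)=0$ otherwise; this is a smooth function. Define
$X(w,s)$ and $T(w,s)$ by
$$X_s=1+r\,q_N(s),\qquad T_s=\frac{(1+r\,q(Ns))^2}{1+\gamma r^2}\,,\qquad
X=T=0\;\hbox{ for }s=0,$$
where the subscript $s$ denotes the partial derivative. We claim that
\begin{equation}\label{eq:zigzag}
\wt g(w,s)=\big(w,\;X,\;u(w,X)+\alpha(w,X)\,(X-T)\,e_1\big)
\end{equation}
is the required modification, if first $\delta$ is small and then $N$ is
large.

For each $w$, the functions $1+rq$ and $(1+rq)^2/(1+\gamma r^2)$ have mean
value $1$. Hence
\begin{equation}\label{eq:small}
X-s,\quad T-s,\quad d_wX,\quad d_wT\qquad\hbox{are all }\;O(1/N).
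\end{equation}
Moreover, $X=s$ unless $w\in\su r$ and $|s|<h$. So for large $N$ the map
$(w,s)\mapsto(w,X)$ takes $\Omega'$ into itself and is the identity outside
$\Omega'$. In particular, $\wt g=g$ outside $\Omega'$.

\mn
a) {\sl Injectivity.}
On $\Omega'$ the map $\wt g$ is the composition of
\begin{equation}\label{eq:flat}
(w,s)\mapsto(w,X,T,0,\dots,0)
\end{equation}
with the fibered diffeomorphism of $\Omega'\times\bbR^{m-n}$ given by
$$(w,x_1,y)\mapsto\Big(w,\;x_1,\;
u(w,x_1)+\big(\alpha(w,x_1)(x_1-y_1),\,y_2,\dots,y_{m-n}\big)\Big).$$
The function $T$ is strictly increasing in $s$. So $\wt g$ is injective on
$\Omega'$, and hence on $\Omega$. The sets $g(\Omega')$ and
$g(V\setminus\Int\Omega)$ are a positive distance apart, and
$\wt g-g=O(1/N)$. Thus $\wt g$, extended by $g$, is injective on $V$ for
large $N$.

\mn
b) {\sl Singularities.}
It suffices to examine (\ref{eq:flat}). This map is singular exactly where
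$X_s=0$, that is, where $|s|<h$ and $1+r\,q(Ns)=0$. The interval $[-h,h]$
consists of whole periods, centered at points $s_i=4i/N$. On one such period
put $z=N(s-s_i)\in[-2,2]$. The equation $1+r\,q(z)=0$ forces $|z|<1$ and
$r\geqslant1$, hence $|\eta|<1$. In the region $|z|<1$, $|\eta|<1$ we have
$$1+r\,q(z)=r\,F,\qquad F=z^2+|\eta|^2-(1-\delta).$$
Since $X=T=s_i$ for $z=0$, in this region
$$X-s_i=\frac rN\int_0^zF\,dz,\qquad
T-s_i=\frac{r^2}{N(1+\gamma r^2)}\int_0^zF^2\,dz.$$
The factors in front of the integrals are positive functions of $w$. Dividing
by them, and rescaling the sphere $\{F=0\}$ to radius $1$, we obtain the model
(\ref{eq:model}) up to constant factors in its components. These coordinate
changes are fibered, and $p_j\geqslant0$ corresponds to $\eta_j\geqslant0$.
So each period contributes exactly one wrinkle or half-wrinkle, with the disk
$\{F\leqslant0\}$.

\mn
c) {\sl Slope.}
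We have $T_s=\theta X_s$, where
$$\theta=\frac{1+r\,q(Ns)}{1+\gamma r^2}\;\hbox{ for }|s|\leqslant h,\qquad
\theta=\frac{(1+r\,q(Ns))^2}{1+\gamma r^2}\;\hbox{ for }|s|\geqslant h.$$
There is a constant $M_0$, depending only on $q$, such that
$|\theta|\leqslant M_0$ everywhere and $|\theta|\leqslant M_0\delta$ on the
cube $[-h,h]^{\nu+1}$, where $r\geqslant1/(2\delta)$. Outside this cube
$\alpha\leqslant\delta$. Hence everywhere
\begin{equation}\label{eq:theta}
|\alpha(1-\theta)-b|\leqslant\delta+M_0\,\delta\,(1+\max b).
\end{equation}
Near a non-singular point we can use $(w,X)$ as coordinates. In them
$\p T/\p X=\theta$, while the derivative of $T$ in $w$ equals
$d_wT-\theta\,d_wX=O(1/N)$. Differentiating (\ref{eq:zigzag}) and using
(\ref{eq:small}) we get, uniformly,
$$\sigma(\wt g)=\sigma(g)+\alpha(1-\theta)E+O(1/N).$$
By (\ref{eq:theta}), we have $|\sigma(\wt g)-\sigma(g)-bE|\leqslant\e/2$ at all
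non-singular points of $\Omega$ if $\delta$ is small and $N$ is large. Since
the Gaussian map is continuous, it is graphical and satisfies the same bound
on the new wrinkles too.
\qed

\mn
This completes the proof of the main lemma.

\subsection{Proof of Theorem \ref{thm:final}}\label{sec:proof}

Let $G$ be a plane field, and let $a\geqslant0$ be a continuous function on
$V$ which vanishes on $C$. Suppose that $\su a$ lies in a chart in which
$G|_{\su a}$ is graphical. Adding $aE$ to the slope of $G$ on $\su a$ gives a
new plane field. We say that it is obtained from $G$ by an {\it elementary
rotation}. The field $G_0=\rG di_V$ is approximable, so \ref{thm:final}
follows from the next two statements.

\bp\label{lm:decomposition}
{\bf (Decomposition)}
The field $G_1$ is obtained from $G_0$ by finitely many elementary rotations.
\ep

\n
{\bf Proof.}
Every plane is graphical in some chart. By compactness there are an integer
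$L$ and a partition of unity $\rho_1,\dots,\rho_l$ on $V$ such that, for each
$i$ and each $j=0,\dots,L-1$, the planes $G_t(v)$ with $v\in\su\rho_i$ and
$j\leqslant Lt\leqslant j+1$ are all graphical in one chart. The plane fields
$$v\mapsto G_{t(v)}(v),\qquad t=(j+\rho_1+\dots+\rho_i)/L,$$
taken in the lexicographic order of $(j,i)$, lead from $G_0$ to $G_1$. Two
consecutive fields agree on $C$ and wherever the corresponding $\rho_i$
vanishes, and on $\su\rho_i$ they are graphical in a common chart. The
difference of their slopes, extended by zero, is a continuous matrix function
on $V$. Add the positive parts of its entries and subtract the negative
parts, one at a time. Each of these operations is an elementary rotation,
once we permute the coordinates $x$, permute the coordinates $y$ and, for a
subtraction, change the sign of $y_1$.
\qed

\bp\label{lm:step}
{\bf (Inductive step)}
If $G$ is approximable and $G'$ is obtained from $G$ by an elementary
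rotation, then $G'$ is approximable.
\ep

\n
{\bf Proof.}
A uniform limit of approximable fields is approximable. So we may replace $a$
by $\max(a-\delta,0)$ for a small $\delta>0$, extend it to $W$, and smooth it.
Thus we may assume that $a$ is the restriction of a smooth non-negative
function with compact support in an open set $U$ such that $\overline U$ is a
compact subset of the given chart, $U\cap C=\varnothing$, and $G$ is graphical
on $V\cap\overline U$.

Let $f_j$ be wrinkled embeddings, equal to $i_V$ on $C$, with $\rG df_j\to G$.
For large $j$ they are graphical in $U$, with uniformly bounded slopes. By
\ref{lm:main}, $f_j$ has a $(1/j)$-modification $\wt f_j$ with amplitude
$a\circ f_j$. Then $\wt f_j=i_V$ on $C$, and $\rG d\wt f_j\to G'$ uniformly.
\qed

\mn
Theorems \ref{thm:final} and \ref{thm:main} are proved.

\mn
\btl\,{\bf Remarks.}
{\bf 1.} When deducing \ref{thm:main} one may use product charts on
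$B\times I$. The changes of base coordinates in Section \ref{sec:sheet} act on
each coordinate separately, so in the model of every wrinkle the time is a
monotone function of one of the $\eta_i$. Each wrinkle is therefore born once,
and either dies once or survives until $t=1$.

\n
{\bf 2.} One application of the main lemma increases the depth of nesting of
the wrinkles by at most $1$. So the depth of $f_t$ is bounded by the number of
elementary rotations, which does not depend on $\e$. A remark in Section 2.5
of \cite{EM09} gives a finer count for the construction used there, one level
for each ``simple'' rotation. That count is not part of the theorem, and our
argument does not reproduce it.
\btr

\end{document}
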